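\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maint}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\bx}{\operatorname{Box}}

\begin{document}

\title{Helly meets Bass and Serre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Osajda proved that weak Garside groups of finite type and FC-type Artin groups act geometrically on Helly graphs. We give a short proof that needs no local-to-global theorem and no cell complexes. The new part is the Artin case. There we define convex subsets of the group, prove their Helly property by induction using Bass--Serre trees, and show that balls are convex. For weak Garside groups we follow Haettel's observation that balls are intervals in a lattice.
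\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
A family of sets has the (\emph{finite}) \emph{Helly property} if each (finite) subfamily whose members meet pairwise has a common point. A connected graph is \emph{Helly} if its balls have the Helly property. A group is \emph{Helly} if it has a \emph{geometric}, that is, proper and cocompact, action by automorphisms on such a graph. The purpose of this article is to give an elementary proof of the following result of Huang and Osajda \cite{HO}.

\begin{maint}
Let $G$ be a weak Garside group of finite type or an Artin group of type FC. Then $G$ is Helly.
\end{maint}

The proof in \cite{HO} checks that the maximal cliques of a certain graph have the Helly property and that its clique complex is simply connected. It then applies the local-to-global theorem of Chalopin, Chepoi, Hirai and Osajda \cite{CCHO}. For Artin groups the verification involves a case analysis of intersections of cells in the universal cover of the Salvetti complex, the convexity theorem of Charney and Paris \cite{CP}, combinatorial Morse theory, and a nerve theorem.

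Haettel \cite[Theorem 2.1]{Hae} found a very short direct argument for Garside groups: balls are intervals in a lattice. He also gave a second proof for FC-type Artin groups, as an application of his work on $\ell^\infty$ orthoscheme complexes and locally injective spaces. The passage from local to global in that work again rests on \cite{CCHO}.

Here we treat the FC case directly as well. About Artin groups we use only van der Lek's theorem on standard parabolic subgroups and the classical lattice structure of spherical Artin groups (Theorems~\ref{t:lek} and~\ref{t:spherical}). None of the tools listed above is needed. The global argument comes down to the finite Helly property for subtrees of a tree.

\subsection{Sketch of the proof}
Let $A$ be an Artin group of type FC. Each coset of a spherical standard parabolic subgroup is a lattice. Call a subset of $A$ \emph{convex} if it is connected and meets each of these lattices in a convex sublattice. We prove two statements.
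\begin{enumerate}
\item Convex sets have the finite Helly property (Proposition~\ref{p:helly}).
\item The $1$-neighborhood of a convex set is convex (Proposition~\ref{p:nbhd}).
\end{enumerate}
Points are convex, so balls are convex by (2), and the theorem follows from (1). If $A$ is spherical, both statements are easy facts about intervals. Otherwise $A$ is an amalgam of two smaller Artin groups, and the Bass--Serre tree moves each problem into a single coset of one of the factors.

\subsection{Comments on the sources of the argument}
The graphs we use are those of \cite{HO} (see Remark~\ref{r:same}), where the Helly property of lattice intervals is already central. Section~\ref{s:lattice} is Haettel's argument, and Section~\ref{s:garside} checks that it applies to groupoids; no novelty is claimed for either. Induction on amalgams is a standard way of studying groups of type FC, see Altobelli \cite{Alt} and Godelle--Paris \cite{GP}. Our definition of convexity and statements (1) and (2) imitate familiar facts about convex subcomplexes of CAT(0) cube complexes, whose thickenings are Helly by Bandelt and van de Vel \cite{BV}. Related gluing theorems for injective metric spaces, which we do not use, are due to Miesch and Pav\'on \cite{MP}.

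\subsection{Organization of the paper}
Section~\ref{s:prelim} collects the facts we need about lattices, Artin groups and trees. Section~\ref{s:lattice} builds Helly graphs from lattices. The two halves of the Main Theorem are Theorem~\ref{t:garside} in Section~\ref{s:garside} and Theorem~\ref{t:FC} in Section~\ref{s:artin}.

\section{Preliminaries}
\label{s:prelim}
Balls in a graph are sets of vertices, taken with respect to the path metric. For a set $K$ of vertices, $N(K)$ is the set of vertices at distance at most $1$ from $K$.

A connected locally finite graph is Helly as soon as its balls have the finite Helly property. Indeed, balls are then finite sets, so the intersection of any family of balls equals the intersection of a finite subfamily.

\subsection{Lattices}
Let $(L,\pe)$ be a \emph{lattice}, that is, a poset in which any two elements $x,y$ have a meet $x\wedge y$ and a join $x\vee y$. We write $[a,b]=\{z: a\pe z\pe b\}$ for intervals and put
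\[
\bx(x,y)=[x\wedge y,\;x\vee y].
\]
A subset $K\subset L$ is a \emph{convex sublattice} if $\bx(x,y)\subset K$ for all $x,y\in K$. Intervals are convex sublattices.

\begin{lemma}
\label{l:lattice}
In any lattice the following hold.
\begin{enumerate}
\item Intervals $[a_1,b_1],\dots,[a_n,b_n]$ have a common point if and only if $a_i\pe b_j$ for all $i,j$.
\item Convex sublattices have the finite Helly property.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (1) is clearly necessary, and if it holds then $\bigvee_i a_i$ is a common point. For (2), let $K_1,\dots,K_n$ meet pairwise and choose $x_{ij}=x_{ji}\in K_i\cap K_j$. Put $a_i=\bigwedge_j x_{ij}$ and $b_i=\bigvee_j x_{ij}$. Then $[a_i,b_i]\subset K_i$ and $a_i\pe x_{ij}\pe b_j$, so (1) applies.
\end{proof}

\subsection{Artin groups and their cosets}
Let $\Gamma$ be a finite simplicial graph with vertex set $S$, in which each edge $\{s,t\}$ carries an integer $m_{st}\ge 2$. For $T\subset S$, the \emph{Artin group} $A_T$ has generating set $T$ and, for each edge $\{s,t\}\subset T$, the relation $sts\cdots=tst\cdots$ with $m_{st}$ letters on each side. Adding the relations $s^2=1$ gives the \emph{Coxeter group} $W_T$. The set $T$ is \emph{spherical} if $W_T$ is finite; in this case its elements are pairwise adjacent. The group $A=A_S$ is of \emph{type FC} if, conversely, every set of pairwise adjacent vertices is spherical.

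\begin{theorem}[van der Lek \cite{Lek}]
\label{t:lek}
For $T\subset S$ the natural map $A_T\to A$ is injective. For $T,U\subset S$ we have $A_T\cap A_U=A_{T\cap U}$.
\end{theorem}

\begin{theorem}[Brieskorn--Saito \cite{BS}, Deligne \cite{Del}]
\label{t:spherical}
Let $T$ be spherical, and let $A_T^+$ be the monoid with the same presentation as $A_T$.
\begin{enumerate}
\item The monoid $A_T^+$ embeds in $A_T$, and $A_T$ is a lattice for the order in which $x\pe y$ means $x^{-1}y\in A_T^+$.
\item There is $\Delta_T\in A_T^+$ with $\Delta_T^{-1}T\Delta_T=T$ such that a positive word in $T$ represents an element $\pe\Delta_T$ if and only if it is a reduced word in $W_T$.
\end{enumerate}
\end{theorem}

By a \emph{coset} we always mean a set $gA_T$ with $g\in A$ and $T\subset S$. Its \emph{type} is $T$, its \emph{rank} is $|T|$, and it is \emph{spherical} if $T$ is. By Theorem~\ref{t:lek} the type is well defined, and a nonempty intersection of cosets of types $T$ and $U$ is a coset of type $T\cap U$.

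A spherical coset $P$ of type $T$ is a lattice for the order $x^{-1}y\in A_T^+$. Its intervals are finite, because the relations preserve the length of positive words. The map $\tau_P(x)=x\Delta_T$ is an order automorphism of $P$ with $x\pe\tau_P(x)$. The following standard lemma says that these structures are compatible.

\begin{lemma}
\label{l:compatible}
Let $P\subset Q$ be spherical cosets and let $x,y\in P$.
\begin{enumerate}
\item The elements $x\wedge y$, $x\vee y$ and the set $\bx(x,y)$ are the same in $P$ as in $Q$.
\item We have $y\pe\tau_P(x)$ in $P$ if and only if $y\pe\tau_Q(x)$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation, $x=1$, $P=A_U$ and $Q=A_T$ with $U\subset T$.

(1) Let $a$ and $b$ be the meet and join of $x,y$ in $P$. If $a\pe z\pe z'\pe b$ in $Q$, then $a^{-1}z$, $z^{-1}z'$ and $(z')^{-1}b$ are elements of $A_T^+$ whose product lies in $A_U^+$. The two sides of each relation involve the same letters, so all three lie in $A_U^+$. Hence $[a,b]$ is the same ordered set in $P$ as in $Q$. It contains the meet and join of $x,y$ in $Q$, which are therefore $a$ and $b$.

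(2) By (1), replacing $y$ with $1\vee y$ affects neither inequality. So we may assume that $y$ is given by a positive word in $U$. Such a word is reduced in $W_U$ if and only if it is reduced in $W_T$ \cite[IV.1.8]{Bou}. Now apply Theorem~\ref{t:spherical}(2).
\end{proof}

Elements $x,y\in A$ form a \emph{spherical pair} if they lie in a common spherical coset. Two such cosets intersect in a third, so by Lemma~\ref{l:compatible} the set $\bx(x,y)$ does not depend on the spherical coset in which it is computed.

A subset $K\subset A$ is \emph{connected} if any two of its points are joined by a finite sequence in $K$ whose consecutive terms form spherical pairs. \emph{Components} of subsets of $A$ are always understood in this sense.

\subsection{Bass--Serre trees}
\label{ss:tree}
From now on $A$ is of type FC. Let $R$ be a non-spherical coset, of type $T$. By the FC condition we can fix distinct non-adjacent $s,t\in T$. No relation involves both, so Theorem~\ref{t:lek} gives
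\[
A_T=A_{T\setminus\{s\}}\ast_{A_{T\setminus\{s,t\}}}A_{T\setminus\{t\}}.
\]
We call the cosets in $R$ of type $T\setminus\{s\}$ or $T\setminus\{t\}$ \emph{blocks}, and those of type $T\setminus\{s,t\}$ \emph{walls}. The blocks are the vertices of a tree whose edges are the walls, each wall joining the two blocks that contain it \cite[I.4.1, Theorem 7]{Ser}. Two distinct blocks are adjacent exactly when they intersect, and their intersection is then the wall joining them.

\begin{lemma}
\label{l:tree}
Let $R$ be a non-spherical coset.
\begin{enumerate}
\item Every spherical pair in $R$ lies in a block.
\item The blocks and walls meeting a nonempty connected set $K\subset R$ form a subtree.
\item Let $K_1,\dots,K_n\subset R$ be nonempty and connected. If every two of them meet a common block, then all of them meet a common block.
\end{enumerate}
\end{lemma}

\begin{proof}
A spherical pair in $R$ lies in a coset of type $U\cap T$ with $U$ spherical, and $U$ omits $s$ or $t$. This proves (1). The wall and the two blocks containing a given point form a closed edge of the tree. By (1), the edges given by a spherical pair share a vertex, which proves (2). Assertion (3) is now the finite Helly property for subtrees of a tree.
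\end{proof}

\section{Helly graphs and lattices}
\label{s:lattice}
Let $L$ be a lattice and let $\tau$ be an order automorphism of $L$ with $x\pe\tau x$ for all $x$. Define $Y(L,\tau)$ to be the graph with vertex set $L$ in which distinct $x,y$ are adjacent if $x\pe\tau y$ and $y\pe\tau x$.

\begin{lemma}[cf.\ {\cite[Theorem 2.1]{Hae}}]
\label{l:ball}
In $Y(L,\tau)$ we have $N([a,b])=[\tau^{-1}a,\tau b]$ whenever $a\pe b$. If $Y(L,\tau)$ is connected and the intervals of $L$ are finite, then $Y(L,\tau)$ is a locally finite Helly graph.
\end{lemma}

\begin{proof}
The unit ball about $z$ is $[\tau^{-1}z,\tau z]$. By Lemma~\ref{l:lattice}(1) it meets $[a,b]$ if and only if $\tau^{-1}z\pe b$ and $a\pe\tau z$. This is the first assertion. It follows by induction on the radius that all balls are intervals, so the second assertion follows from Lemma~\ref{l:lattice}(2).
\end{proof}

\section{Weak Garside groups are Helly}
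\label{s:garside}
We use the same definition as \cite{HO}, which goes back to Bessis \cite{Bes}. Morphisms are composed from left to right. An \emph{atom} is a non-identity morphism that is not a product of two non-identity morphisms.

\begin{definition}
\label{d:garside}
A \emph{Garside category} is a small cancellative category $\C$, with an automorphism $\phi$ and a morphism $\Delta_u\colon u\to\phi(u)$ for each object $u$, such that:
\begin{enumerate}
\item $c\,\Delta_v=\Delta_u\,\phi(c)$ for every morphism $c\colon u\to v$;
\item there is an additive length function from morphisms to $\mathbb Z_{\ge0}$ that vanishes only on identities;
\item every atom is \emph{simple}, that is, a left divisor of some $\Delta_u$;
\item the morphisms with a given source form a lattice under left divisibility, and those with a given target form a lattice under right divisibility.
\end{enumerate}
It is of \emph{finite type} if there are finitely many simple morphisms. Let $\G$ be the groupoid obtained by inverting all morphisms of $\C$. A \emph{weak Garside group} (of finite type) is the group of morphisms $o\to o$ in $\G$, where $o$ is an object of a Garside category (of finite type).
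\end{definition}

Since $\C$ is cancellative and has common multiples by (4), it embeds in $\G$ by Ore's theorem \cite[Proposition II.3.11]{DDGKM}.

\begin{theorem}
\label{t:garside}
Every weak Garside group $G$ of finite type is Helly.
\end{theorem}

\begin{proof}
Let $L$ be the set of morphisms of $\G$ with source $o$. Write $f\pe g$ if $g=fc$ with $c$ in $\C$; this is a partial order by (2). For $f\colon o\to u$ put $\tau f=f\Delta_u$. Then $\tau$ is a bijection of $L$ with $f\pe\tau f$. By (1), $g=fc$ is equivalent to $\tau g=(\tau f)\phi(c)$, so $\tau$ is an order automorphism.

By (2), every morphism of $\G$ is a product of atoms and their inverses. By (3), $h\pe ha\pe\tau h$ whenever $h\in L$ is composable with an atom $a$. Hence any $f,g\in L$ are joined by a sequence
\begin{equation}
\label{e:path}
f=h_0,\dots,h_n=g\quad\text{with}\quad h_{i-1}\pe\tau h_i\ \text{ and }\ h_i\pe\tau h_{i-1}.
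\end{equation}
In particular $f$ and $g$ have the common lower bound $h=\tau^{-n}f$. The set $\{k\in L:h\pe k\}$ is a lattice by (4), and the join of $f,g$ in it is their join in $L$. So $L$ has joins. The meet of $f,g$ in this set is their meet in $L$, because any common lower bound $k$ lies below the common lower bound $k\vee h$. Thus $L$ is a lattice.

The graph $Y(L,\tau)$ is connected by \eqref{e:path}. Intervals of $L$ are finite by (2), as there are finitely many atoms. So $Y(L,\tau)$ is locally finite and Helly by Lemma~\ref{l:ball}. The group $G$ acts freely on $L$ by left multiplication, preserving $\pe$ and commuting with $\tau$. Morphisms with the same target lie in the same orbit, and there are finitely many objects because identities are simple. Hence the action on $Y(L,\tau)$ is geometric.
\end{proof}

\section{Artin groups of type FC are Helly}
\label{s:artin}

\subsection{Helly property for convex sets}

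\begin{definition}
A subset $K\subset A$ is \emph{locally convex} if $\bx(x,y)\subset K$ for every spherical pair $x,y\in K$. It is \emph{convex} if it is also nonempty and connected.
\end{definition}

We use the following observations without further comment.
\begin{itemize}
\item Intersections of locally convex sets are locally convex.
\item Components of a locally convex set are convex, since $\bx(x,y)$ is connected and contains $x$.
\item The convex subsets of a spherical coset are its nonempty convex sublattices.
\item Every coset $R$ is convex. It is connected because $x,xs$ is a spherical pair for each $s\in S$. If $x,y\in R$ lie in a spherical coset $P$, then $\bx(x,y)$ can be computed in the spherical coset $P\cap R$.
\end{itemize}

\begin{prop}
\label{p:helly}
If convex sets $K_1,\dots,K_n\subset A$ meet pairwise, then their intersection is convex, and in particular nonempty.
\end{prop}

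\begin{proof}
We use induction on the rank of a coset $R$ containing all the $K_i$. If $R$ is spherical, apply Lemma~\ref{l:lattice}(2). Otherwise, decompose $R$ as in Subsection~\ref{ss:tree}. By induction, the proposition holds for subsets of any one block.

\smallskip
\emph{Step 1: if a convex set $K\subset R$ meets a block $V$, then $K\cap V$ is convex.}

We must show that any $x,y\in K\cap V$ lie in the same component of $K\cap V$. By Lemma~\ref{l:tree}(1) and the connectedness of $K$, there are blocks $V=V_0,V_1,\dots,V_m=V$ and components $C_i$ of $K\cap V_i$ such that
\[
x\in C_0,\qquad y\in C_m,\qquad C_{i-1}\cap C_i\ne\emptyset\quad(1\le i\le m).
\]
Take $m$ minimal, so that no pair $(V_i,C_i)$ occurs twice. Then consecutive blocks are distinct, and hence adjacent in the tree.

Suppose $m>0$. A nontrivial closed path in a tree backtracks, so $V_{i-1}=V_{i+1}$ for some $i$. Let $E$ be the wall $V_i\cap V_{i+1}$. The set $C_i\cap E$ contains both $C_{i-1}\cap C_i$ and $C_i\cap C_{i+1}$. It is connected, by the induction hypothesis in $V_i$, and it lies in $K\cap V_{i+1}$. Hence $C_{i-1}=C_{i+1}$, and a pair occurs twice. This contradiction shows that $m=0$, so $x,y\in C_0$.

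\smallskip
\emph{Step 2: if convex sets $K,K'\subset R$ intersect, then $K\cap K'$ is convex, and it meets every block $V$ that meets both $K$ and $K'$.}

Fix $x\in K\cap K'$. Let $V_0,\dots,V_m=V$ be the geodesic in the tree from a block $V_0\ni x$ to $V$. By Lemma~\ref{l:tree}(2), each wall $E_i=V_i\cap V_{i+1}$ meets both $K$ and $K'$. Put $D_i=K\cap K'\cap V_i$, so that $x\in D_0$.

Suppose $i<m$ and $D_i\neq\emptyset$. Then $K\cap V_i$, $K'\cap V_i$ and $E_i$ meet pairwise, and they are convex subsets of $V_i$ by Step 1. By induction they have a common point, which lies in $D_i\cap D_{i+1}$. Thus all the $D_i$ are nonempty and each meets the next. Each $D_i$ is connected, again by Step 1 and induction. So $K\cap K'\cap V$ is nonempty and lies in the component of $x$ in $K\cap K'$. Every point of $K\cap K'$ belongs to some such $V$, so $K\cap K'$ is connected.

\smallskip
\emph{Step 3: conclusion.}

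By Lemma~\ref{l:tree}(3) some block $V$ meets all the $K_i$. The sets $K_i\cap V$ are convex by Step 1 and meet pairwise by Step 2, so they have a common point by induction. Repeated use of Step 2 now shows that $K_1\cap\dots\cap K_n$ is convex.
\end{proof}

\subsection{Balls are convex}
Let $Y$ be the graph with vertex set $A$ that is the union of the graphs $Y(P,\tau_P)$ over all spherical cosets $P$. By Lemma~\ref{l:compatible}(2), applied to the intersection of two spherical cosets, two points of $P$ are adjacent in $Y$ if and only if they are adjacent in $Y(P,\tau_P)$. Distances $d$ and neighborhoods $N$ below refer to $Y$.

\begin{prop}
\label{p:nbhd}
If $K\subset A$ is convex, then so is $N(K)$.
\end{prop}

\begin{proof}
Edges of $Y$ are spherical pairs, so $N(K)$ is connected. Let $x,y\in N(K)$ be a spherical pair. We must show that $\bx(x,y)\subset N(K)$. Among the cosets that contain $x,y$ and meet $K$, such as $A$ itself, choose $R$ of least rank.

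Since $x\in N(K)$, there is a spherical coset $P\ni x$ whose interval $J=[\tau_P^{-1}x,\tau_Px]$ meets $K$. The convex sets $J$, $K$ and $R$ meet pairwise, so they have a common point by Proposition~\ref{p:helly}. This gives $x'\in K\cap R$ with $d(x,x')\le1$. In the same way we get $y'\in K\cap R$ with $d(y,y')\le 1$.

Suppose that $R$ is not spherical. The set $K\cap R$ is connected by Proposition~\ref{p:helly}. Each of the spherical pairs $\{x,y\}$, $\{x,x'\}$, $\{y,y'\}$ lies in a block, so every two of the sets $\{x\}$, $\{y\}$, $K\cap R$ meet a common block. By Lemma~\ref{l:tree}(3), some block contains $x,y$ and meets $K$. This contradicts the choice of $R$.

So $R$ is spherical, and $\bx(x',y')$ is an interval of $R$ contained in $K$. By Lemma~\ref{l:ball}, its $1$-neighborhood in $Y(R,\tau_R)$ is again an interval. That interval lies in $N(K)$ and contains $x$ and $y$, hence it contains $\bx(x,y)$.
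\end{proof}

\begin{theorem}
\label{t:FC}
Let $A$ be an Artin group of type FC. Then $Y$ is a Helly graph on which $A$ acts geometrically.
\end{theorem}

\begin{proof}
Left multiplication is an action by automorphisms of $Y$ that is free and transitive on vertices. The graph is connected, since $x$ is adjacent to $xs=x\Delta_{\{s\}}$ for each $s\in S$. It is locally finite, since the unit ball about $1$ is the union of the finite intervals $[\Delta_T^{-1},\Delta_T]$ over the spherical sets $T\subset S$. So the action is geometric.

Points are convex, so all balls are convex by Proposition~\ref{p:nbhd}. They have the finite Helly property by Proposition~\ref{p:helly}. As $Y$ is locally finite, it is Helly.
\end{proof}

Theorems~\ref{t:garside} and~\ref{t:FC} together give the Main Theorem.

\begin{remark}
\label{r:same}
Distinct vertices $x,y$ of $Y(L,\tau)$ are adjacent if and only if they lie in a common interval $[z,\tau z]$: one direction is clear, and for the other take $z=x\wedge y$. So the graphs of Theorems~\ref{t:garside} and~\ref{t:FC} are exactly the ones shown to be Helly in \cite{HO}.
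\end{remark}

\begin{thebibliography}{DDGKM}

\bibitem[Alt]{Alt} J.~A. Altobelli, \emph{The word problem for Artin groups of FC type}, J. Pure Appl. Algebra \textbf{129} (1998), 1--22.

\bibitem[BV]{BV} H.-J. Bandelt and M. van de Vel, \emph{Superextensions and the depth of median graphs}, J. Combin. Theory Ser. A \textbf{57} (1991), 187--202.

\bibitem[Bes]{Bes} D. Bessis, \emph{Garside categories, periodic loops and cyclic sets}, arXiv:math/0610778.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[BS]{BS} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem[CCHO]{CCHO} J. Chalopin, V. Chepoi, H. Hirai and D. Osajda, \emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. \textbf{268} (2020), no.~1309.

\bibitem[CP]{CP} R. Charney and L. Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. \textbf{46} (2014), 1248--1255.

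\bibitem[DDGKM]{DDGKM} P. Dehornoy, F. Digne, E. Godelle, D. Krammer and J. Michel, \emph{Foundations of Garside theory}, EMS Tracts in Mathematics 22, European Mathematical Society, 2015.

\bibitem[Del]{Del} P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[GP]{GP} E. Godelle and L. Paris, \emph{PreGarside monoids and groups, parabolicity, amalgamation, and FC property}, arXiv:1204.5672.

\bibitem[Hae]{Hae} T. Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, Algebr. Geom. Topol. \textbf{24} (2024), 4007--4060. Numbering as in arXiv:2109.07891.

\bibitem[HO]{HO} J. Huang and D. Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. \textbf{225} (2021), 395--426; arXiv:1904.09060.

\bibitem[Lek]{Lek} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

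\bibitem[MP]{MP} B. Miesch and M. Pav\'on, \emph{Weakly externally hyperconvex subsets and hyperconvex gluings}, arXiv:1507.07795.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
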